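\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\newcommand{\ve}{\varepsilon}
\newcommand{\hm}{\hat m}
\newcommand{\pb}[2]{\{#1,#2\}_{\varepsilon}}

\title{Gauge Invariant Lagrangian Construction for Massive Higher Spin
Fields in Arbitrary Plane Wave Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We extend the BRST-BFV construction for massive higher spin fields to
gravitational and electromagnetic plane waves with arbitrary profiles.
The flat space algebra of constraints is realized exactly by covariant
differential operators, polynomial in the curvatures and their
derivatives. This gives local, real and gauge invariant Lagrangians for
bosonic and fermionic fields with any Young tableau in any dimension
$d\ge4$. They propagate the free number of polarizations, causally and
without negative norm states, at any strength of the wave. For $d\ge5$
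we show that the construction has no local extension to general vacuum
pp-waves if the first two rows of a bosonic tableau contain more than
two boxes.
\end{abstract}

\section{Introduction}

Few exact results on massive higher spin fields survive when an external
field is switched on. Minimal coupling, as a rule, changes the number of
degrees of freedom or destroys causality \cite{VZ}. The BRST-BFV
approach reviewed in \cite{BK} gives gauge invariant Lagrangians in
Minkowski and AdS spaces \cite{BRST}. It was later developed for all
Young tableaux in flat space \cite{Young} (see \cite{AdS} for recent work
in AdS space).

In this approach the Klein-Gordon, divergence and trace operators,
together with their conjugates, must close into an algebra, and this
restricts the background. It was proved in \cite{BKL} that for arbitrary
spin, in the absence of inverse powers of the mass, closure forces
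constant curvature and zero field strength. The search for Lagrangians
with inverse mass terms was proposed there as the next problem. The
deformations of the field equations studied in \cite{CRS} have no such
terms either, and they require $\partial_{(\mu}F_{\nu)\rho}=0$ and a
parallel Ricci tensor (see \cite{CK} for equations with further
background fields). With inverse mass terms, Lagrangians are known in a
constant electromagnetic field, exactly in the critical dimension of the
string \cite{string} and to linear order in any dimension \cite{BSZ}. On
a general background there are gauge invariant actions for totally
symmetric fields given by infinite series in derivatives of the
curvatures \cite{Lind}, and, for $d=4$, chiral actions without manifest
parity \cite{OS}.

In this paper we solve the problem exactly on a class of backgrounds
which depends on arbitrary functions,
\begin{equation}
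ds^2=2\,du\,dv-H_{ij}(u)x^ix^j\,du^2+dx^idx^i,\qquad
A=-f_i(u)x^i\,du .
\label{wave}
\end{equation}
Here $i=1,\ldots,d-2$, the profiles $H_{ij}=H_{ji}$ and $f_i$ are smooth
and real, and the charge is absorbed in $f_i$. No field equations are
imposed, so the metric need be neither Einstein nor locally symmetric.
Let $d\ge4$, $m>0$, and let $\lambda=(s_1,\ldots,s_h)$ be a Young tableau
with $h\le(d-1)/2$ rows. For a complex tensor or spin-tensor field of
mass $m$ and symmetry $\lambda$ we construct a Lagrangian with the
following properties:
\\
{\bf 1.} It contains finitely many fields and derivatives, is generally
covariant, and is a polynomial in $R_{\mu\nu\rho\sigma}$, $F_{\mu\nu}$
and their covariant derivatives.
\\
{\bf 2.} On every background (\ref{wave}) the action is real and exactly
gauge invariant.
\\
{\bf 3.} On the modes $e^{ipv}$, $p\ne0$, it is equivalent to a
light-cone action with positive norm, in which each polarization of the
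free massive particle obeys the scalar Klein-Gordon equation.
\\
{\bf 4.} In any globally hyperbolic region the response to a conserved
source lies, up to a gauge transformation, in the causal future of the
source.
\\
To our knowledge, such Lagrangians for arbitrary spin were not known even
for a purely gravitational or a purely electromagnetic wave with a
general profile.

We start from the old observation that the motion in a plane wave is
generated by a momentum dependent Lorentz transformation \cite{Volkov}.
It was applied to higher spin equations in an electromagnetic wave in
\cite{dyn} (see also \cite{Metsaev} for massless fields in a plane wave
geometry). This gives operators with the correct algebra but with a pole
in $\partial_v$. The new step is a second transformation, which exists
because $m\ne0$ and cancels the pole exactly.

\section{Massive fields in a plane wave}\label{sec:wave}

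We use the frame $e_+=\partial_u+\frac12H_{ij}x^ix^j\partial_v$,
$e_-=k=\partial_v$, $e_i=\partial_i$. The null vector $k$ is covariantly
constant. As in dimensional reduction, we add one unit vector $e_z$, which
carries the Stueckelberg components. The indices are $A=(+,-,I)$ and
$I=(i,z)$, with $\eta_{+-}=1$ and $\eta_{IJ}=\delta_{IJ}$. Greek indices
refer to the $d$-dimensional space-time.

Let ${\cal F}$ be the Fock space of the oscillators
$[a_{rA},a^+_{tB}]=\delta_{rt}\eta_{AB}$, $r,t=1,\ldots,h$. For
half-integer spins we multiply it by an irreducible module of the
Clifford algebra $\{\Gamma_A,\Gamma_B\}=2\eta_{AB}$. The invariant
indefinite scalar product is such that $a_r^\dagger=a_r^+$ and
$\Gamma^\dagger=-\Gamma$. We write ${\cal F}_n$ for the finite-dimensional
subspace with at most $n$ oscillators, and $a$ for any of $a_r$, $a_r^+$,
$\Gamma$. The anti-Hermitian generators of $so(d,1)$ are
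\begin{equation}
M_{AB}=\sum_r(a^+_{rA}a_{rB}-a^+_{rB}a_{rA})+\tfrac14[\Gamma_A,\Gamma_B],
\quad
[M_{AB},a_C]=a_A\eta_{BC}-a_B\eta_{AC},
\end{equation}
the $\Gamma$ term being absent for bosons. The null rotations
$N_I=M_{I-}$ commute with each other and satisfy
\begin{equation}
[N_I,a_+]=a_I,\qquad [N_I,a_J]=-\delta_{IJ}a_-,\qquad [N_I,a_-]=0 .
\label{Na}
\end{equation}
We put $N=N_z$ and call the eigenvalue of $M_{-+}$ the weight. Each $N_I$
raises it by one and $M_{IJ}$ preserves it. An operator which strictly
raises the weight and preserves ${\cal F}_n$ is nilpotent there.

With the notation $\ve=\partial_v$, $\hm=im$, $\varphi_i=if_i$, the
covariant derivatives are
\begin{equation}
D_-=\ve,\qquad D_i=\partial_i,\qquad
D_+=\partial_u+\tfrac12\ve H_{ij}x^ix^j+H_{ij}x^iN_j+\varphi_ix^i ,
\end{equation}
and we set $D_z=\hm$. The d'Alembertian is
$D^2=2\ve D_++\partial_i\partial_i$. In terms of the parallel two-forms
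$E^i=e_i\wedge k$ the curvatures are
\begin{equation}
R_{\mu\nu\rho\sigma}=H_{ij}E^i_{\mu\nu}E^j_{\rho\sigma},\qquad
-iF_{\mu\nu}=\varphi_iE^i_{\mu\nu}.
\label{curv}
\end{equation}
Each covariant derivative $\nabla_\mu$ of these tensors gives a factor
$k_\mu$ and one $u$-derivative of the profile.

Our aim is to deform the flat operators $\partial^2-m^2$ and
$a^\mu\partial_\mu+\hm a_z$ into operators $L_0$ and $L[a]$ with the same
algebra,
\begin{gather}
[L_0,L[a]]=0,\qquad
[L[a],L[\tilde a]\}=c\,L_0\quad\mbox{if}\quad[a_A,\tilde a_B\}=c\,\eta_{AB},
\nonumber\\
L_0^\dagger=L_0,\qquad L[a]^\dagger=-L[a^\dagger],\qquad
[O,L_0]=0,\qquad [O,L[a]\}=L\big[[O,a\}\big].
\label{alg}
\end{gather}
Here $O$ is any of the invariant bilinears $a_r\cdot a_t$,
$a_r^+\cdot a_t$, $\Gamma\cdot a_r$ and their conjugates. The bracket
$[\,,\}$ is an anticommutator if both entries contain $\Gamma$, and a
commutator otherwise.

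If $\ve^{-1}$ is allowed, there is an evident solution. It consists of
the scalar Klein-Gordon operator, acting on each component separately, and
of the light-cone form of the divergence:
\begin{equation}
\Lambda=2\ve\partial_u+\partial_i\partial_i-m^2+\ve^2H_{ij}x^ix^j
+2\ve\varphi_ix^i,\qquad
L^{lc}[a]=\ve a_++\frac{a_-\Lambda}{2\ve}.
\label{lc}
\end{equation}
The relations (\ref{alg}) are preserved under conjugation by any unitary
operator whose matrix part is built from the $M_{AB}$. First we take
\begin{equation}
U_1=\exp\big(\ve^{-1}N_ID_I\big),
\end{equation}
which is a finite sum on ${\cal F}_n$. From (\ref{Na}) one finds
\begin{gather}
U_1x_iU_1^{-1}=x_i+\frac{N_i}{\ve},\qquad
U_1a_IU_1^{-1}=a_I-\frac{a_-D_I}{\ve},
\label{U1}\\
U_1\ve a_+U_1^{-1}=\ve a_++a_ID_I-\frac{a_-D_ID_I}{2\ve},
\nonumber
\end{gather}
and therefore
\begin{gather}
U_1\Lambda U_1^{-1}=D^2-m^2+V,\qquad
U_1L^{lc}[a]U_1^{-1}=a^AD_A+\frac{Va_-}{2\ve},
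\label{pole}\\
V=H_{ij}N_iN_j+2\varphi_iN_i
=\tfrac14R_{\mu\nu\rho\sigma}M^{\mu\nu}M^{\rho\sigma}-iF_{\mu\nu}M^{\mu\nu}.
\nonumber
\end{gather}
The first operator in (\ref{pole}) is the Lichnerowicz operator with
gyromagnetic ratio $2$. The only nonlocal term is $Va_-/2\ve$.

\section{Construction of the local constraints}\label{sec:local}

We fix $n$ and look for a unitary operator $U_2$ such that
\begin{equation}
L_0=U\Lambda U^{-1},\qquad L[a]=U\,L^{lc}[a]\,U^{-1},\qquad U=U_1U_2,
\label{L}
\end{equation}
are covariant differential operators on ${\cal F}_n$. It will be built
from $N_I$ and $S_{IJ}=\ve M_{IJ}$. We write $S_i=S_{iz}$. Under $U_1$ the
$S_{IJ}$ turn into the local operators
\begin{equation}
\Sigma_{IJ}=U_1S_{IJ}U_1^{-1}=\ve M_{IJ}+D_IN_J-D_JN_I,\qquad
\Sigma_i=\Sigma_{iz}.
\label{Sigma}
\end{equation}

Let ${\cal R}$ be the abstract algebra generated by $N_I$ and $S_{IJ}$,
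with the commutation relations of these operators, and by the central
elements $\ve$, $H^{(j)}_{ik}$, $\varphi^{(j)}_i$. The last two stand for
the $j$-th derivatives of the profiles and are treated as independent
variables. All commutators are divisible by $\ve$, and we put
$\pb XY=\ve^{-1}[X,Y]$. By the Poincar\'e-Birkhoff-Witt theorem, $\ve$ is
not a zero divisor and ${\cal R}/\ve{\cal R}$ is a polynomial ring, on
which $\pb\cdot\cdot$ is a Poisson bracket. A bar denotes the class modulo
$\ve$. We also need expressions linear in $\xi_+=\ve a_+$, $\xi_I=a_I$,
$\xi_-=a_-/\ve$, with coefficients in ${\cal R}$. The nonzero brackets
with the $\xi$ are
\begin{equation}
\pb{N_I}{\xi_+}=\xi_I,\quad
\pb{N_I}{\xi_J}=-\delta_{IJ}\xi_-,\quad
\pb{S_{IJ}}{\xi_K}=\xi_I\delta_{JK}-\xi_J\delta_{IK}.
\label{xi}
\end{equation}
There are two gradings. The {\it order} of a monomial is the number of
factors $\ve$, $N_I$, $S_{IJ}$. Its {\it degree} is defined by
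$\deg H^{(j)}=j+2$, $\deg\varphi^{(j)}=j+1$. The bracket lowers the order
by one and $\partial_u$ raises the degree by one.

We make the ansatz
\begin{equation}
U_2=\exp(W/\ve),\qquad W=\tfrac12(N\hat w+\hat wN),\qquad
w=\sum_{q=1}^{q_0}w_q .
\label{W}
\end{equation}
Here $w_q\in{\cal R}/\ve{\cal R}$ is $O(d-2)$ invariant, its degree and
order are both equal to $q$, and the hat means symmetric ordering. Since
$W$ strictly raises the weight, $U_2$ is a finite sum on each
${\cal F}_n$. With $\delta_W=\pb W\cdot$ we have
\begin{align}
U_2\xi_+U_2^{-1}&=\sum_{j\ge0}\frac{\delta_W^j\xi_+}{j!}
=\xi_++Y_I\xi_I+Y_-\xi_-,
\nonumber\\
U_2\Lambda U_2^{-1}&=\Lambda+\Theta,\qquad
\Theta=-2\sum_{j\ge0}\frac{\delta_W^j\,\partial_uW}{(j+1)!},
\label{Y}
\end{align}
while $\xi_-$ is unchanged. On ${\cal F}_n$ both series terminate. We cut
them at some $j\ge q_0$ beyond the last nonzero term. Then $Y_I$, $Y_-$,
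$\Theta$ are elements of ${\cal R}$, and in each of their terms the order
equals the degree.

The factor $N$ in (\ref{W}) ensures that $\bar Y_i$ is divisible by $N$.
Indeed, modulo $\ve$ we have $\delta_W=N\pb w\cdot+w\pb N\cdot$. Since
$\pb N{\xi_+}=\xi_z$, $\pb N{\xi_z}=-\xi_-$ and $\pb N{\xi_i}=0$, both
terms preserve the set of expressions in which the coefficients of the
$\xi_i$ are divisible by $N$. Thus
\begin{equation}
Y_i=Y_i'N+\ve Y_i'',\qquad Y_i',\,Y_i''\in{\cal R},
\end{equation}
and by averaging we may take $Y'_i$, $Y''_i$ to be $O(d-2)$ vectors.

Now we conjugate by $U_1$, using (\ref{U1}), (\ref{pole}) and the identity
$N\partial_i=\Sigma_i+\hm N_i-\ve M_{iz}$, which follows from
(\ref{Sigma}). The result is
\begin{align}
L_0&=D^2-m^2+V+\Theta,
\label{L0}\\
L[a]&=a^AD_A+Y_za_z+Y'_i\beta_i+Y''_i\alpha_i+\ve^{-1}Za_-,
\label{La}
\end{align}
where $S_{IJ}$ is replaced by $\Sigma_{IJ}$ in all elements of ${\cal R}$,
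and
\begin{gather}
\alpha_i=\ve a_i-a_-\partial_i,\qquad \beta_i=Na_i+M_{iz}a_-,
\nonumber\\
Z=\tfrac12(V+\Theta)+Y_--\hm Y_z-Y'_i(S_i+\hm N_i).
\label{Z}
\end{gather}
So everything is local provided that $Z$ is divisible by $\ve$.

Let $Z_q$ be the part of $Z$ of degree $q$, and hence of order $q$. We
first solve $\bar Z_q=0$ for $q\le q_0$. The polynomial $w_q$ enters
$\bar Z_q$ only through the term
$\pb{Nw_q}{\xi_+}=\xi_I\,\partial(Nw_q)/\partial N_I$, because the other
terms of (\ref{Y}) contain either $\partial_u$ or at least two factors
$W$. Hence
\begin{equation}
\bar Z_q=z_q-{\cal D}w_q,\qquad
{\cal D}=\hm\Big(1+N_I\frac{\partial}{\partial N_I}\Big)
+S_i\frac{\partial}{\partial N_i},
\label{rec}
\end{equation}
where $z_q$ is determined by $V$ and $w_1,\ldots,w_{q-1}$. The first term
of ${\cal D}$ multiplies a monomial with $j$ factors $N_I$ by
$\hm(1+j)\ne0$, and the second lowers $j$. Therefore ${\cal D}$ is
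invertible on polynomials. It preserves the degree, the order and $O(d-2)$
invariance, so we put $w_q={\cal D}^{-1}z_q$. This recursion does not
depend on the spin.

Let us check that $U_2$ is unitary. Hermitian conjugation induces an
antilinear automorphism $*$ of the Poisson algebra which changes the signs
of $N_I$, $\varphi_i^{(j)}$, $\hm$, $\xi_\pm$ and fixes $S_{IJ}$,
$H^{(j)}_{ik}$, $\xi_I$. If $w^*=-w$, then $\bar W$ is even under $*$. By
(\ref{Y}), $\bar Y_I$ is then odd, while $\bar Y_-$, $\bar\Theta$ and
$\bar Y'_i=\bar Y_i/N$ are even, so $\bar Z$ is even. As ${\cal D}$
anticommutes with $*$, induction on $q$ gives $w_q^*=-w_q$. Consequently
$W^\dagger=W$, and $W/\ve$ is anti-Hermitian.

It remains to choose $q_0$ so that the terms with $q>q_0$ are harmless.
Let ${\cal A}_q$ be the span of the products of at most $q$ matrices
$N_I$, $M_{IJ}$ acting on ${\cal F}_{n+1}$. This increasing sequence of
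subspaces of a finite-dimensional space stabilizes, and we take $q_0\ge1$
with ${\cal A}_q={\cal A}_{q_0}$ for all $q\ge q_0$. Let ${\cal A}_{q,b}$
be the part of ${\cal A}_q$ which raises the weight by $b$, that is, the
span of the products with exactly $b$ factors $N_I$. Apart from the
profiles, the elements of ${\cal R}$ of order $q$ act on ${\cal F}_{n+1}$
as the operators in $\bigoplus_b\ve^{q-b}{\cal A}_{q,b}$. For $q>q_0$ we
have ${\cal A}_{q,b}={\cal A}_{q-1,b}$. Thus {\it every} element of order
$q>q_0$ acts as $\ve$ times an element of order $q-1$. It follows that
\begin{equation}
Z=\ve Z'\quad\mbox{on }{\cal F}_{n+1},\qquad Z'\in{\cal R},
\end{equation}
where the order of each term of $Z'$ is one less than its degree. The
group $O(d-2)$ is represented on the matrices by conjugation (on spinors a
reflection acts by Clifford multiplication), so by averaging $Z'$ can be
chosen invariant. Now (\ref{L0}) and (\ref{La}) are differential operators
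on ${\cal F}_n$. The relations (\ref{alg}) between them hold for
$\ve\ne0$ and are polynomial in $\ve$, so they hold identically.

Next we show that these operators can be written without $k$ and the
frame. Each factor $\ve$, $N$, $a_-$, $N_i$, $\Sigma_i$, $\alpha_i$,
$\beta_i$, $\Sigma_{ij}$ will be called a block. A block is a covariant
form with $k$ in its last slot and the $e_i$ in the others. In the order
listed, these forms are
\begin{gather*}
D_\mu,\qquad M_{z\mu},\qquad a_\mu,\qquad M_{\mu\nu},\qquad
M_{\mu z}D_\nu-M_{\nu z}D_\mu-\hm M_{\mu\nu},\\
a_\mu D_\nu-a_\nu D_\mu,\qquad M_{\mu z}a_\nu-M_{\nu z}a_\mu,\qquad
M_{\mu\nu}D_\rho+\mbox{cyclic}.
\end{gather*}
The blocks differentiate only along the fronts $u={\rm const}$. There the
connection vanishes and the profiles are constant, so the $D_\mu$ in them
may be treated as commuting symbols and placed on the right.

Each correction term in (\ref{L0}), (\ref{La}) is $O(d-2)$ invariant. It
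is therefore a sum of complete contractions with $\delta_{ij}$ of profiles
and blocks, possibly multiplied by the scalar $a_z$, and the number of
blocks equals the degree. We replace the profiles by the corresponding
derivatives of the tensors (\ref{curv}). A transverse index of a profile
becomes a pair of slots carrying $E^i$, a $u$-derivative becomes a slot
carrying $k$, and the total number of vectors $k$ is the degree. The
contractions are then made as follows.
\\
1)~If two profile indices are joined, we contract one slot of each pair.
This gives $E^{i\,\mu\nu}E^j_\mu{}^\sigma=\delta^{ij}k^\nu k^\sigma$.
\\
2)~If a block is joined to a profile index, we contract both slots of that
pair with its form, with a factor $\frac12$. This inserts $e_i$ and $k$.
If the other index of $\Sigma_{ij}$ is also joined to a profile, we
contract the remaining slot, which annihilates $k$, with one slot of the
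second pair. This leaves a free $k$.
\\
3)~All free slots of the curvatures now carry $k$, and there are as many
of them as blocks not yet treated. We insert one into each such block.
\\
4)~If two block indices are joined, we contract them with $g^{\mu\nu}$.
Both slots annihilate $k$, so this equals the contraction with
$\delta_{ij}$.
\\
Thus $L_0$ and $L[a]$ coincide on (\ref{wave}) with generally covariant
operators which are polynomial in the curvatures and their derivatives and
do not otherwise depend on the wave.

As an illustration, the recursion (\ref{rec}) starts with
$w_1=\varphi_i(\hm N_i-S_i)/2\hm^2$, and the part of $w_2$ linear in $H$ is
$H_{ij}(\hm^2N_iN_j-\hm N_iS_j+S_iS_j)/6\hm^3$. In degree one we get
$Y_z=\hat w_1$, $Y'_i=\varphi_i/2\hm$, $Y''_i=\varphi_i/4\hm^2$ and $Z=0$,
that is,
\begin{equation}
L[a]=a^AD_A-\frac{F^{\mu\nu}}{2m}\big(M_{\mu\nu}a_z+M_{\mu z}a_\nu\big)
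+\frac{iF^{\mu\nu}}{4m^2}\big(a_\mu-2M_{\mu z}a_z\big)D_\nu+\ldots
\end{equation}
For $a=\Gamma$ acting on a spinor both corrections vanish, as they should
for the Dirac operator.

\section{Lagrangian construction for the bosonic fields}\label{sec:b}

We take $n=s_1+\ldots+s_h$ and put
\begin{equation}
l_0=-L_0,\qquad l_r=-iL[a_r],\qquad l_r^+=-iL[a_r^+],\qquad
[l_r,l_t^+]=\delta_{rt}l_0 .
\end{equation}
Any BRST-BFV operator whose nilpotency and Hermiticity follow from the
flat commutation relations keeps these properties when built from
(\ref{L}). This applies to the unconstrained operators obtained from
\cite{Young} by dimensional reduction. We use instead the shorter
formulation of \cite{constr}, in which the trace and Young operators serve
to select the space of fields, and we prove its equivalence to the
light-cone theory directly.

Let us introduce the ghosts
$\{\eta_r,{\cal P}_t^+\}=\{\eta_r^+,{\cal P}_t\}=\delta_{rt}$, where
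$\eta_r$ and ${\cal P}_r$ annihilate the vacuum, $gh(\eta)=gh(\eta^+)=1$
and $gh({\cal P})=gh({\cal P}^+)=-1$. Then
\begin{equation}
\Delta=\sum_r(\eta_r^+l_r+\eta_rl_r^+),\qquad
\Omega=\sum_r\eta_r^+\eta_r,\qquad \Delta^2=\Omega l_0 .
\end{equation}
We represent the state $\psi_0+\eta_0\psi_1$ by the pair
$\Psi=(\psi_0,\psi_1)$, with $gh(\Psi)=gh(\psi_0)=gh(\psi_1)+1$. The
BRST-BFV operator is
\begin{equation}
Q=\begin{pmatrix}\Delta&-\Omega K'\\ K&-\Delta\end{pmatrix},
\qquad K=l_0,\quad K'=1 .
\label{Q}
\end{equation}
It is nilpotent because $K$, $K'$, $\Omega$, $\Delta$ commute and
$KK'=l_0$. Let $\ddagger$ denote conjugation with respect to the
nondegenerate form
$(\Psi,\Psi')=\langle\psi_0,\psi_1'\rangle-\langle\psi_1,\psi_0'\rangle$,
integrated over space-time. Then $Q^\ddagger=-Q$. By (\ref{alg}), $Q$
commutes with the matrices
\begin{equation}
{\cal G}_{rt}=a_r^+\cdot a_t+\eta_r^+{\cal P}_t+{\cal P}_r^+\eta_t,\qquad
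{\cal T}_{rt}=a_r\cdot a_t-\eta_r{\cal P}_t-\eta_t{\cal P}_r
\end{equation}
and hence with their conjugates.

Consider the finite-dimensional space of pairs with ${\cal G}_{rr}=s_r$
for each $r$, and on it the matrix
\begin{equation}
C=\sum_OO^\ddagger O,\qquad
O\in\{{\cal G}_{rt}\ (r<t),\ \ {\cal T}_{rt}\ (r\le t)\}.
\label{C}
\end{equation}
We define $E_\lambda$ to be the generalized kernel of $C$. It contains the
common kernel of the operators $O$, which is the space used in
\cite{constr}. The projector $\Pi$ onto $E_\lambda$ is a polynomial in $C$
(compare the traceless projector of \cite{BGH}), so it commutes with $Q$,
$U$, the $M_{AB}$ and the ghost number. Since $C^\ddagger=C$, it is
self-conjugate, and the form is nondegenerate on $E_\lambda$. The field is
an arbitrary function $\Psi(x)\in E_\lambda$ of ghost number zero, and the
Lagrangian is
\begin{equation}
-{\cal L}=\langle\psi_0,K\psi_0\rangle-\langle\psi_0,\Delta\psi_1\rangle
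-\langle\psi_1,\Delta\psi_0\rangle+\langle\psi_1,\Omega K'\psi_1\rangle .
\label{Lag}
\end{equation}
The action equals $-(\Psi,Q\Psi)$. It is real, it gives the equation
$Q\Psi=0$, and it is invariant under $\delta\Psi=Q\Upsilon$ with
$gh(\Upsilon)=-1$. Together with Section~\ref{sec:local} this proves
properties {\bf 1} and {\bf 2}.

Now we find the physical content, by a version of the argument of
\cite{KO}. On the modes $\ve=ip$, $p\ne0$, the operator $U$ and its
inverse are differential operators which preserve the form and
$E_\lambda$. They turn $Q$ into the operator built from (\ref{lc}), with
\begin{equation}
K=-\Lambda,\qquad
\Delta=-i\Big(\ve\delta_++\frac{\Lambda}{2\ve}\delta_-\Big),\qquad
\delta_\pm=\sum_r(\eta_r^+a_{r\pm}+\eta_ra^+_{r\pm}).
\end{equation}
Let ${\cal N}$ count the ghosts and the oscillators $a^+_{r\pm}$. It
commutes with $Q$. For
$\sigma=\sum_r({\cal P}_ra^+_{r-}+{\cal P}_r^+a_{r-})$ one has
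$\{\delta_+,\sigma\}={\cal N}$ and
$\{\delta_-,\sigma\}=2\sum_ra^+_{r-}a_{r-}$. The anticommutator of $Q$
with ${\rm diag}(\sigma,-\sigma)$ is therefore upper triangular, with
diagonal entries $-i\ve{\cal N}$ plus a nilpotent operator commuting with
${\cal N}$. It is invertible for ${\cal N}>0$, so $Q$ has no cohomology in
that sector. For ${\cal N}=0$ we simply have $Q\Psi=(0,K\psi_0)$.

On the states with ${\cal N}=0$ each $O$ acts as the operator $O^\perp$
built from the oscillators $a_{rI}$, $a^+_{rI}$ alone. Hence $C$, followed
by the projection to ${\cal N}=0$, is
$C^\perp=\sum(O^\perp)^\ddagger O^\perp$. This matrix is self-conjugate,
and it is non-negative with respect to the positive product of the
transverse Fock space. Its kernel is
${\cal H}_\lambda\oplus{\cal H}_\lambda$, where ${\cal H}_\lambda$ is the
space of traceless $O(d-1)$ tensors of symmetry $\lambda$. This kernel is
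nondegenerate and is annihilated by $C$. Its orthogonal complement
${\cal X}$ is invariant under $C$ and $Q$. The cohomology of ${\cal X}$
comes from its part with ${\cal N}=0$, where $C^\perp$ is invertible. So
$C$ is invertible on this cohomology. But $C$ is nilpotent on the direct
summand $\Pi{\cal X}$, and therefore $\Pi{\cal X}$ has no cohomology.

Thus $E_\lambda$ is the orthogonal sum of
${\cal H}_\lambda\oplus{\cal H}_\lambda$ and $\Pi{\cal X}$. The action
splits into a part whose solutions are all pure gauge and the part
\begin{equation}
{\cal L}=\chi^\dagger\Lambda\chi,\qquad \chi(x)\in{\cal H}_\lambda ,
\label{Llc}
\end{equation}
with a positive definite product on ${\cal H}_\lambda$. Every solution is
gauge equivalent to $U(\chi,0)$ for a unique $\chi$ satisfying
\begin{equation}
i\partial_u\chi=\Big(\frac{m^2-\partial_i\partial_i}{2p}
+\frac p2H_{ij}x^ix^j+f_ix^i\Big)\chi .
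\label{Sch}
\end{equation}
This is property {\bf 3}, and it also gives the Volkov solutions for any
spin.

Finally we prove property {\bf 4}, which concerns all smooth fields. The
subspaces of weight not less than a given number form parallel subbundles,
since the connection contains only the $N_i$. They are preserved by
$D^2-m^2$, while ${\cal V}=V+\Theta$ strictly raises the weight. We use the
following standard result \cite{Bar}. On a globally hyperbolic space-time a
normally hyperbolic operator is a bijection of the smooth sections with
past compact support, and its inverse maps a section to one supported in
the causal future of its support. Let $G$ be this inverse for $D^2-m^2$.
The same result, applied to the subbundles, shows that $G$ preserves them.
Hence
\begin{equation}
L_0^{-1}=\sum_{j\ge0}(-G{\cal V})^jG
\end{equation}
is a finite sum. It has the same support property, because ${\cal V}$ is a
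differential operator, and it commutes with $Q$. Further,
\begin{equation}
Qb+bQ=l_0\quad\mbox{on }E_\lambda,\qquad
b=\Pi\begin{pmatrix}0&K'\\0&0\end{pmatrix}\Pi .
\label{b}
\end{equation}
If a source $J$ has past compact support and $QJ=0$, then
$\Psi=b\,l_0^{-1}J$ solves $Q\Psi=J$ and is supported in the causal future
of $J$. The difference $\Psi'$ of two solutions with past compact support
equals $Q\,b\,l_0^{-1}\Psi'$, so it is pure gauge. In the terminology of
\cite{BMS}, $b\,l_0^{-1}$ is a retarded Green's homotopy.

Let us note that no degrees of freedom are hidden at $p=0$. There
$L_0=\partial_i\partial_i-m^2+{\cal V}$ is invertible on fields rapidly
decreasing in $x^i$, and by (\ref{b}) such solutions are pure gauge.

\section{Lagrangian construction for the fermionic fields}\label{sec:f}

For half-integer spins there is one more operator, $l_\Gamma=L[\Gamma]$.
By (\ref{alg}) it is Hermitian, it commutes with $l_r$ and $l_r^+$, and
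$l_\Gamma^2=-l_0$. We let the $\Gamma_A$ commute with the ghosts and take
in (\ref{Q}) and (\ref{Lag})
\begin{equation}
K=l_\Gamma,\qquad K'=-l_\Gamma .
\end{equation}
Again $KK'=l_0$, so $Q^2=0$ and $Q^\ddagger=-Q$. In flat space the
Lagrangian is of first order and has the reduced form familiar from
\cite{constrF}.

The list of operators $O$ in (\ref{C}) is supplemented by the extended
gamma-traces
\begin{equation}
\hat\tau_r=\begin{pmatrix}\tau_r&i(\eta_r+2\Omega{\cal P}_r)\\
2i{\cal P}_r&-\tau_r\end{pmatrix},\qquad \tau_r=\Gamma\cdot a_r .
\end{equation}
They commute with $Q$, as one checks entry by entry from
\[
[\tau_r,\Delta]=-i\eta_rl_\Gamma,\qquad
\{\tau_r,l_\Gamma\}=2il_r,\qquad
\{\Delta,{\cal P}_r\}=l_r,\qquad
[{\cal P}_r,\Omega]=\eta_r .
\]
With this $C$ we define $E_\lambda$ as before. The proofs of properties
{\bf 1}, {\bf 2} and {\bf 4} are unchanged.

In the proof of property {\bf 3} we now have
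$K=\ve\Gamma_++\Gamma_-\Lambda/2\ve$, which commutes with ${\cal N}$ and
$\sigma$. The new contribution to $C^\perp$ is
$\sum_r(\Gamma_Ia^+_{rI})(\Gamma_Ja_{rJ})$, acting on both members of the
pair. It is non-negative with respect to the positive product in which the
$\Gamma_I$ are Hermitian. So the same argument reduces the Lagrangian to
$-\langle\chi,K\chi\rangle$, where $\chi$ is a transverse gamma-traceless
spin-tensor of symmetry $\lambda$.

We write $\chi=\chi_1+\chi_2$ with $\Gamma_+\chi_1=\Gamma_-\chi_2=0$. The
cross terms vanish and
\begin{equation}
-{\cal L}=\Big\langle\chi_1,\Gamma_-\frac{\Lambda}{2\ve}\chi_1\Big\rangle
+\langle\chi_2,\ve\Gamma_+\chi_2\rangle .
\end{equation}
For $p\ne0$ the field $\chi_2$ vanishes by its own equation. The form
$i\langle\chi_1,\Gamma_-\chi_1\rangle$ is definite, and we choose the sign
of the spinor product to make it positive. Then the first term is the
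standard Lagrangian for the equation (\ref{Sch}). The components of
$\chi_1$ form the representation of $Spin(d-1)$ with highest weight
$(s_1+\frac12,\ldots,s_h+\frac12,\frac12,\ldots)$, taken with both
chiralities if $d$ is odd. These are the polarizations of the free massive
Dirac field of symmetry $\lambda$.

\section{Fields in a general pp-wave}\label{sec:pp}

One may try to replace $H_{ij}x^ix^j$ in (\ref{wave}) by an arbitrary
harmonic function $H(x^i)$, with $f_i=0$. The operators (\ref{lc}) still
obey (\ref{alg}). After conjugation by $U_1$ they give a nilpotent
operator $Q_0+Q_1$, where $Q_0$ is the flat one and $Q_1$ is linear in $H$.
A local extension of our construction would give, at first order, an
operator $X$ with the following properties. It is linear in $H$ and
finitely many of its derivatives, it is a polynomial in the derivatives and
in $\ve^{-1}$ with constant coefficients, and $Q_1+[Q_0,X]$ contains no
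negative powers of $\ve$. We show that {\it for a bosonic field with
$d\ge5$ and $s_1+s_2\ge3$ there is no such $X$}. For totally symmetric
fields this is closely related to the eikonal argument of \cite{AKT}.

On a flat mode with $D_A=P_A$, the operator $\Delta$ becomes a matrix
$\Delta(P)$ acting on either member of a pair in $E_\lambda$. For $P=e_+$
it is $-i\delta_+$, and the argument of Section~\ref{sec:b} shows that its
cohomology is ${\cal H}_\lambda$. This lies in weight zero, so the null
rotations fixing $e_+$ act on it trivially. By covariance, for any nonzero
complex null $P$ the cohomology of $\Delta(P)$ is the representation
$\lambda$ of $O(P^\perp/P)$.

We write $M(X,Y)=X^AY^BM_{AB}$ and take
\[
H=e^{\omega\cdot x},\qquad \omega=e_1+ie_2,\qquad
P(t)=te_++me_3+\hm e_z .
\]
Both $P(t)$ and $P(t)+\omega$ are null, and $\ve=t$. The lower left entry
of $Q_1$ is $-t^2\exp(M(\omega,k)/t)$. If $\Delta(P(t))\psi=0$, the lower
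component of $[Q_0,X](\psi,0)$ is $\Delta(P(t)+\omega)$-exact. So, if $X$
exists, $t^2\exp(M(\omega,k)/t)\psi$ equals, up to exact terms, a matrix
polynomial in $t$ applied to $\psi$.

The transformation $g=\exp(tM(e_+,e_z)/\hm)$ takes $P(0)$ to $P(t)$, and
$g'=\exp(M(\omega,e_z)/\hm)$ takes $P(t)$ to $P(t)+\omega$. The generators
$M(\omega,Y)$ with $Y\cdot\omega=0$ commute with each other, and $g^{-1}$
takes the vector $k/t-e_z/\hm$ to $k/t+te_+/2\hm^2$. Hence
\begin{equation}
g^{-1}g'^{-1}\,e^{M(\omega,k)/t}\,g
=e^{M(\omega,k)/t}\;e^{tM(\omega,e_+)/2\hm^2}.
\label{gg}
\end{equation}
Both factors on the right fix $P(0)$. The matrices $g$, $g'$, the last
factor in (\ref{gg}) and their inverses are polynomial in $t$. It follows
that $t^2\exp(M(\omega,k)/t)$ acts polynomially on the cohomology of
$\Delta(P(0))$, that is, $M(\omega,k)^3=0$ there.

But $\omega$ and $k$ span an isotropic plane in $P(0)^\perp/P(0)$. So
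$M(\omega,k)$ is conjugate to the root vector which raises the first two
components of an $so(d-1)$ weight by one. The representation $\lambda$
contains a multiplet of dimension $s_1+s_2+1$ of the corresponding
$sl(2)$, and therefore $M(\omega,k)^{s_1+s_2}\ne0$. This is a contradiction
for $s_1+s_2\ge3$. The obstruction starts with the third power of $\omega$,
that is, with the third transverse derivatives of $H$, and plane waves are
exactly the pp-waves for which these vanish.

\section{Summary}

We have constructed local, covariant and exactly gauge invariant
Lagrangians for massive bosonic and fermionic fields of any Young symmetry
in gravitational and electromagnetic plane waves with arbitrary profiles.
The constraints (\ref{L0}), (\ref{La}) are found from the finite algebraic
recursion (\ref{rec}) and obey the flat algebra. The theory has the free
number of polarizations, has no states of negative norm, and is causal for
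any strength of the wave.

The corrections contain inverse powers of the mass and higher derivatives
along the wave fronts, whose number depends on the spin. For this reason
there is no conflict with \cite{BKL}, and in general there is no massless
limit. The background is not dynamical and the cosmological constant is
zero. The result of Section~\ref{sec:pp} excludes only Lagrangians in which
all polarizations obey the same Klein-Gordon equation. Other Lagrangians on
general pp-waves, and the extension to plane waves in AdS space, remain
open problems.

\end{document}
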